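\documentclass[11pt, letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Cb}{\overline{\mathcal{C}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title[Well-posedness and smoothing for the kinetic MMT model]{Well-posedness and Smoothing for the Kinetic MMT Model in the Optimal Range of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the kinetic equation of the Majda--McLaughlin--Tabak model for all dispersion exponents $\alpha\in(0,1)$. We prove that it is locally well posed, for nonnegative data in a scale invariant $H^1$ space, when the exponent of the nonlinearity satisfies $-3(1-\alpha)<\beta<2$. This range is optimal for spectra comparable to the scale invariant one. We also decide the conjecture of Germain, La and Zhang that solutions become positive and smooth. Every non-stationary solution becomes positive at once, while uniformly positive data are always smoothed to $\mathcal C^\infty$ if and only if $\beta\notin[\alpha-1,0]$.
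\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The one-dimensional model of Majda, McLaughlin and Tabak~\cite{MMT} is a standard benchmark for wave turbulence theory. Its kinetic equation depends on two exponents, one for the dispersion and one for the nonlinearity, and has a singular collision kernel.

The purpose of this article is to find all the exponents for which this equation can be solved near its scale invariant spectrum, and to determine when its solutions become positive and smooth.

\subsection{The model and its kinetic equation}

For $\alpha\in(0,1)$ and $\beta\in\R$, the MMT model reads
$$
i\partial_t\psi=|\partial|^\alpha\psi\pm|\partial|^{\beta/4}\big(\big||\partial|^{\beta/4}\psi\big|^2|\partial|^{\beta/4}\psi\big).
$$
With $n_i=n(t,k_i)$ and $\omega_i=|k_i|^\alpha$, its kinetic equation is
\begin{equation}\label{KWE}\tag{KWE}
\begin{split}
\partial_t n(k_2)=\int_{\R^3}&|k_1k_2k_3k_4|^{\beta/2}\,n_1n_2n_3n_4\Big(\frac1{n_2}+\frac1{n_4}-\frac1{n_1}-\frac1{n_3}\Big)\\
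&\delta(k_1+k_3-k_2-k_4)\,\delta(\omega_1+\omega_3-\omega_2-\omega_4)\,dk_1\,dk_3\,dk_4 .
\end{split}
\end{equation}
The integrand vanishes on the trivial resonances $\{k_1,k_3\}=\{k_2,k_4\}$, which are discarded as in~\cite{GLZ}. We set
$$
g=\beta+1-\frac\alpha2,\qquad \mu=g-1,\qquad N=|k|^g n .
$$
The equation for $N$ commutes with dilations of $k$, and constant functions $N$ correspond to the scale invariant spectrum $|k|^{-g}$. Writing $k=\pm e^x$, we regard $N$ as a function on the two-sheeted space $\X=\{\pm\}\times\R$, and we put $D=\partial_x=k\partial_k$. A function is \emph{even} if it agrees on the two sheets. We work in the uniformly local spaces $H^m_\ul$, with the scale invariant norms
$$
\|f\|_m=\sup\{\|f\|_{H^m(I)}:\ I\subset\X\text{ a unit interval}\}.
$$

The collision integral need not converge absolutely on quartets of very different sizes. Let $\varepsilon$ be the ratio of the second smallest to the largest of the $|k_i|$. Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We denote by $\Cb_\eta$ the collision operator, expressed in terms of $N$, with the factor $\chi(\log(\varepsilon/\eta))$ inserted in its kernel.

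\begin{definition}\label{defsol}
A \emph{solution} on $[0,T]$ is a real function $N\in\mathcal C([0,T],L^\infty)$ such that $\sup_t\|N(t)\|_1<\infty$ and $\Cb_\eta(N)\to\partial_tN$ in the sense of distributions on $(0,T)\times\X$ as $\eta\to0$.
\end{definition}

\subsection{Earlier work}

The stationary spectra of~\eqref{KWE}, and the convergence of the collision integral on power laws, were studied in~\cite{MMT,ZGPD}; recent simulations can be found in~\cite{TKO}. Its derivation from the MMT model has been justified on times shorter than the kinetic time~\cite{Vassilev,Lu}.

The Cauchy problem was first treated by Germain, La and Zhang~\cite{GLZ}, for $\alpha=\frac12$ and even data. Besides a result in weighted $L^\infty$ spaces for $\beta\in[-\frac12,0]$, their main theorem gives local existence and uniqueness when
$$
-1<\beta<1,\qquad N_0,\,DN_0\in L^\infty,\qquad DN_0\in L^{2p_0}(d\omega),\qquad \inf N_0>0,
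$$
for a suitable integer $p_0$. They discovered a dissipative term in the energy estimate. It gives an a priori gain of regularity, which they did not establish for the solutions they constructed. They conjectured that solutions become positive and smooth for $t>0$. We know of no later improvement of these results.

For four-wave equations in three dimensions, local well-posedness and thresholds of ill-posedness are obtained in~\cite{GIT,AL,Zhu}. Closer in spirit to the present article is the work on two-dimensional gravity waves. There, Pan and Wu~\cite{PW} split the collision operator into a dissipative and a bounded part, and Deng, Ionescu and Pusateri~\cite{DIP} combined this splitting with vector fields to prove well-posedness in weighted spaces with four derivatives.

\subsection{Main results and plan of the article}

In Section~\ref{seccollision}, we parameterize the collision operator for every $\alpha\in(0,1)$. Its most singular part turns out to be a nonlocal diffusion of order
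\begin{equation}\label{order}
\sigma=\max\Big(\beta,\ \frac{\alpha-1-\beta}{1-\alpha}\Big).
\end{equation}
The condition $\sigma<2$ is equivalent to
\begin{equation}\label{range}
-3(1-\alpha)<\beta<2 .
\end{equation}
The estimates on the collision operator are proved in Section~\ref{secestimates}. In Section~\ref{seclwp}, they lead to our main theorem.

\begin{theorem}\label{thmlwp}
Let $\alpha\in(0,1)$ and let $\beta$ satisfy~\eqref{range}. If $\beta\le\alpha-1$, restrict to even data and solutions. There is $c=c(\alpha,\beta)>0$ such that every $N_0\ge0$ with $\|N_0\|_1\le K$ is the initial value of a unique solution $N$ on $[0,T]$, $T=cK^{-2}$. Moreover, the following hold on $[0,T]$.
\begin{itemize}
\item[(i)] We have $\inf N(t)\gtrsim\inf N_0$, and $\|N(t)\|_m\lesssim_m\|N_0\|_m$ for every integer $m\ge1$ such that $N_0\in H^m_\ul$.
\item[(ii)] Any two such solutions satisfy $\|N(t)-M(t)\|_{-1}\lesssim\|N_0-M_0\|_{-1}$.
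\item[(iii)] If $\|N_0(\cdot+y)-N_0\|_1\to0$ as $y\to0$, then $N\in\mathcal C([0,T],H^1_\ul)$, and the flow map is continuous at $N_0$ for the norm $\sup_t\|\cdot\|_1$.
\end{itemize}
\end{theorem}

For $\alpha=\frac12$, the range is $-\frac32<\beta<2$. The data need not be Lipschitz, bounded below, or subject to any integrability condition; for instance, they may be compactly supported. The solutions given by the main theorem of~\cite{GLZ} satisfy Definition~\ref{defsol}, so they coincide with ours. The two restrictions in Theorem~\ref{thmlwp} are shown to be necessary in Section~\ref{secsharp}.

\begin{theorem}\label{thmsharp}
Let $\alpha\in(0,1)$, $\beta\in\R$, and let $N$ be a solution on some $[0,T]$ with $\inf_{t,x}N>0$.
\begin{itemize}
\item[(i)] If $\beta\le\alpha-1$, then $N$ is even.
\item[(ii)] If~\eqref{range} fails, then $g=0$ and $N$ is constant.
\end{itemize}
\end{theorem}

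The exception in (ii) is the equilibrium $n=\text{const}$, and it only occurs for $\alpha\ge\frac45$. The next two theorems, proved in Sections~\ref{secpos} and~\ref{secsmooth}, answer the conjecture of~\cite{GLZ}.

\begin{theorem}\label{thmpos}
In the setting of Theorem~\ref{thmlwp}, the following alternative holds.
\begin{itemize}
\item[(i)] If no non-trivial resonant quartet has three entries in $\{N_0>0\}$, then $N(t)=N_0$ for all $t$.
\item[(ii)] Otherwise, $N(t,x)>0$ for all $t\in(0,T]$ and $x\in\X$.
\end{itemize}
\end{theorem}

Case (i) contains all data supported in a thin enough shell $1\le|k|\le1+\delta$. Thus smoothing cannot hold for all nonnegative data. For data bounded below, the answer depends on the sign of $\sigma$.

\begin{theorem}\label{thmsmooth}
In the setting of Theorem~\ref{thmlwp}, assume that $\inf N_0>0$. Let $C$ denote constants depending only on $\alpha,\beta,m,K$ and $\inf N_0$.
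\begin{itemize}
\item[(i)] If $\beta>0$ or $\beta<\alpha-1$, then $N\in\mathcal C^\infty((0,T]\times\X)$ and
$$
\|N(t)\|_m\le C\,t^{-(m-1)/\sigma}\qquad\text{for all }m\ge1 .
$$
\item[(ii)] If $\sigma\ge0$, then for every unit interval $I$,
$$
\int_0^T\!\!\int_I\int_0^1\frac{|DN(t,x+h)-DN(t,x)|^2}{h^{1+\sigma}}\,dh\,dx\,dt\le C .
$$
\item[(iii)] If $\alpha-1\le\beta\le0$, there is no $\mathcal C^\infty$ smoothing. Indeed, for every $m\ge1$ and every $M\in H^{m+1}_\ul$ with $\inf M>0$, there are $N_0\in H^m_\ul$ with $\inf N_0>0$ and $t_0>0$ such that $N(t_0)=M$.
\end{itemize}
\end{theorem}

In particular, the conjectured smoothing fails in the most studied case $(\alpha,\beta)=(\frac12,0)$, where (ii) still gives a logarithmic gain. By iteration, the solution extends as long as $\|N(t)\|_1$ remains bounded, and it stays positive, respectively smooth, during that time.

\medskip

From~\cite{GLZ} we take the symmetric form of the collision operator, the sign of its diagonal terms, and the idea of integrating by parts along the resonant curve. Our splitting is of the same type as those of~\cite{PW,DIP}. The main additional observation is that the diffusion coefficient at a given wave number involves $N$ only at distant wave numbers, whose position can be used as an independent variable. We can therefore put two derivatives on this coefficient while $N$ has only one (Lemma~\ref{lemform}). As in the theory of degenerate parabolic equations~\cite{OR}, two derivatives are what an energy estimate requires in the absence of a lower bound. The same estimate, applied to the adjoint, gives stability in $H^{-1}_\ul$.

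\subsection{Perspectives}\leavevmode

\step{Rough or decaying data.} We do not claim that $H^1_\ul$ is the lowest possible regularity. Also, Theorem~\ref{thmsharp} concerns solutions which are bounded below, and says nothing about decaying data outside the range~\eqref{range}.

\step{Global solutions.} Constant data solve $\dot N=c_*N^3$. By~\eqref{weak} and convexity, $c_*>0$ when neither $g$ nor $\mu$ lies in $[0,\alpha]$, for example when $(\alpha,\beta)=(\frac12,0)$. The lifespan $K^{-2}$ is then sharp. We do not know whether solutions of finite mass and energy can blow up.

\subsection{Notations}

Implicit constants may depend on $\alpha$, $\beta$, $\chi$ and the number of derivatives, but not on $\eta$ unless this is said. Integrals in $x$ run over both sheets. The space $H^{-1}_\ul$ consists of the distributions $f_0+Df_1$ with $f_0,f_1\in H^0_\ul$. Its norm $\|f\|_{-1}$ is equivalent to the supremum of $\langle f,\varphi\rangle$ over all $\varphi$ supported in a unit interval with $\|\varphi\|_{H^1}\le1$.

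We use the following standard facts. The map $1+D$ is an isomorphism from $H^{m+1}_\ul$ to $H^m_\ul$ for $m\ge-1$. The space $H^1_\ul$ is an algebra of bounded $\frac12$-H\"older functions. The usual interpolation inequalities hold; in particular, $\|f\|_{L^\infty}\lesssim\|f\|_{-1}^{1/4}\|f\|_1^{3/4}$, and
\begin{equation}\label{interp}
\|f\|_p\|f\|_q\|f\|_r\lesssim\|f\|_1^2\|f\|_m\qquad\text{if }p,q,r\ge1,\quad p+q+r\le m+2 .
\end{equation}
For a weight $\varrho$, we write $\|f\|_{m,\varrho}^2=\sum_{j\le m}\int\varrho\,|D^jf|^2dx$. If $\varrho=\langle x-x_0\rangle^{-2}$, then $\sup_{x_0}\|f\|_{m,\varrho}\sim\|f\|_m$.

\section{The collision operator for $0<\alpha<1$}\label{seccollision}

\subsection{Non-trivial resonances}

Throughout, $s=\log\varepsilon$, and a prime denotes $d/ds$.

\begin{lemma}\label{lemres}
Up to exchanging $k_1$ with $k_3$, $k_2$ with $k_4$, or the two pairs, the non-trivial resonant quartets are
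$$
(k_1,k_2,k_3,k_4)=k\,(r_1,r_2,r_3,-r_4),\qquad k\neq0,\quad r_2=1,\quad r_3=\varepsilon=e^s,\quad s\le s_*,
$$
where $0<r_4<r_3\le r_1<1$ are smooth functions of $s$. Let $\ell_i=\log r_i$, $d_H=\ell_2-\ell_1$ and $d_L=\ell_3-\ell_4$. Then
\begin{gather}
\ell_1'<\ell_2'=0<\ell_4'<\ell_3'=1\qquad\text{for }s<s_*,\label{monotone}\\
r_1\sim1,\quad r_4\sim\varepsilon,\quad d_H\sim d_H'\sim\varepsilon,\quad d_L\sim d_L'\sim\varepsilon^{1-\alpha},\label{sizes}
\end{gather}
and $|d_H''|\lesssim d_H$, $|d_L''|\lesssim d_L$.
\end{lemma}

\begin{proof}
By symmetry and scaling, assume that $k_2=1$ has the largest modulus and that $r_1\ge r_3$, where $r_i=|k_i|$. If $r_1=1$, then $r_3=r_4$, and the momentum relation forces $k_1=1$ or $k_3=1$; the resonance is trivial. Hence $r_1<1$, and the frequency relation gives $r_4<r_3$. By strict convexity of $\omega\mapsto\omega^{1/\alpha}$, we have $1+r_4>r_1+r_3$, so that $k_4<0$. Since $1-r_4>r_1-r_3$, both $k_1$ and $k_3$ are positive. We are left with
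$$
r_1+r_3+r_4=1,\qquad r_1^\alpha+r_3^\alpha=1+r_4^\alpha .
$$

For $r_3=\varepsilon\in(0,1)$, the function $r\mapsto(1-\varepsilon-r)^\alpha+\varepsilon^\alpha-1-r^\alpha$ decreases strictly on $[0,1-\varepsilon]$ and changes sign. This determines $r_4$ and $r_1$. With $c_i=r_i^{\alpha-1}$, implicit differentiation gives
$$
d_H'=-\ell_1'=\frac{\varepsilon(c_3+c_4)}{r_1(c_1+c_4)},\qquad
\ell_4'=\frac{\varepsilon(c_3-c_1)}{r_4(c_1+c_4)},\qquad
d_L'=\frac{c_1-1}{r_4(c_1+c_4)},
$$
where the last formula uses both resonance relations. Thus $r_1$ decreases, the condition $r_3\le r_1$ reads $s\le s_*$ for some $s_*<0$, and~\eqref{monotone} holds.

Next, $\varepsilon<1-r_1<2\varepsilon$ and $r_3^\alpha-r_4^\alpha=1-r_1^\alpha\sim\varepsilon$. This gives the sizes of $r_4$, $d_H$ and $d_L$. The above formulas then give those of $d_H'$ and $d_L'$. Finally, $r_i$, $c_i$ and $c_1-1$ have bounded logarithmic derivatives, which yields the bounds on the second derivatives.
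\end{proof}

\subsection{A representation formula}

For $k=\pm e^x$, let $x_i=x+\ell_i$ be the point of $\X$ representing $k_i$, and write $f_i=f(x_i)$. The point $x_4$ lies on the sheet opposite to the three others. In the coordinates $(x,s)$, the measure defined by the two $\delta$ functions on the non-trivial resonances is
$$
\frac{|k|^{3-\alpha}\,\varepsilon}{\alpha(c_1+c_4)}\,dx\,ds .
$$
We integrate~\eqref{KWE} against $|k|^\mu\varphi\,dk$ and symmetrize. The powers of $|k|$ add up to $3-\alpha+2\beta-3g+\mu=0$. With $\chi_\eta=\chi(s-\log\eta)$, we obtain
\begin{equation}\label{weak}
\langle\Cb_\eta(N),\varphi\rangle=\iint\chi_\eta W\Big(\sum_{j=1}^4(-1)^jr_j^g\prod_{i\ne j}N_i\Big)\Big(\sum_{l=1}^4(-1)^lr_l^\mu\varphi_l\Big)dx\,ds,
\end{equation}
where
$$
W=\frac{2\varepsilon\,(r_1r_3r_4)^{\beta/2-g}}{\alpha(c_1+c_4)}\sim\varepsilon^{-\beta}.
$$
The terms with $j=l$ have positive coefficients, and we call them the gain terms. All the other terms of $\Cb_\eta(N)(x)$ contain the factor $N(x)$.

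A quartet consists of a high pair $H=\{1,2\}$ and a low pair $L=\{3,4\}$. Define
$$
\nabla_H^\lambda f=f_2-e^{\lambda d_H}f_1,\qquad\nabla_L^\lambda f=f_3-e^{\lambda d_L}f_4 .
$$
The two sums in~\eqref{weak} are equal to
$$
-r_1^gN_3N_4\nabla^g_HN+r_4^gN_1N_2\nabla_L^gN\qquad\text{and}\qquad\nabla_H^{-\mu}\varphi-r_3^\mu\nabla_L^{-\mu}\varphi .
$$
Multiplying them out, we find four blocks:
\begin{equation}\label{blocks}
\begin{split}
\langle\Cb_\eta(N),\varphi\rangle=\iint\chi_\eta\big[&-w_{HH}N_3N_4\nabla^g_HN\,\nabla_H^{-\mu}\varphi-w_{LL}N_1N_2\nabla_L^gN\,\nabla_L^{-\mu}\varphi\\
&+w_{HL}N_1N_2\nabla_L^gN\,\nabla_H^{-\mu}\varphi+w_{LH}N_3N_4\nabla_H^gN\,\nabla_L^{-\mu}\varphi\big]dx\,ds .
\end{split}
\end{equation}
The weights are positive, have bounded logarithmic derivatives, and satisfy
\begin{align*}
w_{HH}&=Wr_1^g\sim\varepsilon^{-\beta},& w_{LL}&=Wr_4^gr_3^\mu\sim\varepsilon^{\beta+1-\alpha},\\
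w_{HL}&=Wr_4^g\sim\varepsilon^{1-\alpha/2},& w_{LH}&=Wr_1^gr_3^\mu\sim\varepsilon^{-\alpha/2}.
\end{align*}

\subsection{The singular part and the regular part}\label{secsplit}

\textit{From now until the end of Section~\ref{secsmooth}, we assume~\eqref{range}, and all functions are even if $\beta\le\alpha-1$.}

Fix $s_0<s_*$ such that $d_H,d_L\le1$ and $d_H',d_L'\le\frac14$ for $s\le s_0$. Then
\begin{equation}\label{transverse}
\tfrac34\le\ell_j'-\ell_i'\le\tfrac54\qquad\text{for }i\in H,\quad j\in L,\quad s\le s_0 .
\end{equation}

Suppose that $\sigma\ge0$. Exactly one of $w_{HH}$ and $w_{LL}$ then fails to be integrable in $s$. It is $w_{PP}$, with $P=H$ if $\beta\ge0$ and $P=L$ if $\beta\le\alpha-1$. We write $w=w_{PP}$, $d=d_P$ and $\nabla=\nabla_P$, so that
$$
w\sim d^{-\sigma}.
$$
We take as space variable the lower point $y$ of the pair $P$, that is, $x_1$ or $x_4$. Then
$$
\nabla^\lambda f=f(y+d)-e^{\lambda d}f(y).
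$$
Here $y+d$ is on the same sheet as $y$: this is automatic if $P=H$, and it is where evenness is used if $P=L$. The two points of the other pair are denoted by $y+z_1(s)$ and $y+z_2(s)$. Their sheets play no role in the estimates and are not displayed. We have $\frac34\le|z_j'|\le\frac54$ for $s\le s_0$, and $z_j''$ is bounded.

With $\xi=\chi_\eta\,(1-\chi(s-s_0+1))$, define
\begin{equation}\label{defL}
\langle\cL_{A,B}f,\varphi\rangle=-\iint\xi\,w\,a\,\nabla^gf\,\nabla^{-\mu}\varphi\,dy\,ds,\qquad a=A(y+z_1)B(y+z_2).
\end{equation}
If $\sigma<0$, we set $\cL_{A,B}=0$. In both cases,
\begin{equation}\label{split}
\Cb_\eta(N)=\cL_{N,N}N+\cR(N,N,N),
\end{equation}
where the trilinear operator $\cR$ collects the remaining terms of~\eqref{blocks}. Both operators commute with translations in $x$, and so obey the Leibniz rule. We fix $\kappa>0$ such that $wd^2$, $\varepsilon^{(1-\alpha)/2}$, and the integrable weights among $w_{HH},w_{LL},w_{HL}$ are all $O(e^{\kappa s})$. This is possible because $\sigma<2$.

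\section{The collision operator in uniformly local spaces}\label{secestimates}

For $\eta>0$, the variable $s$ ranges over a compact set. The operators in~\eqref{split} are then bounded on $L^\infty$ and on $H^m_\ul$, $m\ge1$, with norms depending on $\eta$. The point of this section is uniformity in $\eta$. We compute with smooth functions; the general case follows by mollification.

\subsection{The regular part}

\begin{lemma}\label{lemR}
\begin{itemize}
\item[(i)] For $j\in\{-1,0,1\}$, we have $\|\cR(u,v,f)\|_j\lesssim\|u\|_j\|v\|_1\|f\|_1$, and likewise for any order of the arguments.
\item[(ii)] For $m\ge1$, $\cR$ is bounded on $H^m_\ul$, and $\|\cR(N,N,N)\|_m\lesssim\|N\|_1^2\|N\|_m$.
\item[(iii)] If $N\ge0$, then $\cR(N,N,N)=G+cN$, where $\|c\|_{L^\infty}\lesssim\|N\|_1^2$ and $G$ is a sum of gain terms which includes all those with $s\ge s_0$.
\end{itemize}
\end{lemma}

\begin{proof}
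Let $\varphi$ be supported in a unit interval. We claim that $\langle\cR(\cdot,\cdot,\cdot),\varphi\rangle$ is bounded when any two of its four arguments are measured in $H^0_\ul$ and the other two in $H^1_\ul$.

For the terms with an integrable weight, the claim follows from H\"older's inequality in $x$. What remains is the block $LH$, smoothly restricted to $s\le s_0$. It is a sum of two terms of the form
$$
\iint\widetilde w(s)\,u(x_p)\,v(x_q)\,\nabla_H^gf\,dx\,ds,\qquad\{p,q\}=\{3,4\},\qquad|\widetilde w|+|\widetilde w'|\lesssim\varepsilon^{-\alpha/2},
$$
where $u$ is the product of $\varphi$ and one of the arguments, and $v,f$ are the other two.

\step{The case $f\in H^1_\ul$.} We have $\|\nabla_H^gf\|_{L^\infty}\lesssim\varepsilon^{1/2}\|f\|_1$. The product $u(x_p)v(x_q)$ is bounded in $L^1(dx)$, and $\varepsilon^{(1-\alpha)/2}$ is integrable in $s$.

\step{The case $f\in H^0_\ul$.} Write $f=Z+DZ$ with $\|Z\|_1\lesssim\|f\|_0$. The term $Z$ is covered by the previous case. One of $u,v$ is now in $L^2$ locally, and the other is in $H^1$. Take as space variable the point $y$ at which the former is evaluated. The latter is then evaluated at $y\pm d_L$, and $x_1=y+\zeta(s)$ with $|\zeta'|\sim1$ by~\eqref{transverse}. At fixed $y$,
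$$
\zeta'\,\nabla_H^gDZ=\partial_s\big[\nabla_H^gZ\big]-d_H'\big[DZ(x_2)-ge^{gd_H}Z(x_1)\big].
$$
The second term has the integrable weight $\varepsilon^{1-\alpha/2}$, and H\"older's inequality applies. In the first term, we integrate by parts in $s$. The derivative falls on $\widetilde w/\zeta'$ or on the $H^1$ function, and we conclude with $\|\nabla_H^gZ\|_{L^\infty}\lesssim\varepsilon^{1/2}\|Z\|_1$. This proves the claim.

\step{Conclusion.} The claim gives (i) for $j=0$, and the Leibniz rule then gives $j=1$. It also shows that $\cR$ maps $H^0_\ul\times H^0_\ul\times H^1_\ul$ to $H^{-1}_\ul$, in any order. The case $j=-1$ now follows from
$$
\cR(Du,v,f)=D\cR(u,v,f)-\cR(u,Dv,f)-\cR(u,v,Df).
$$
For (ii), expand $D^m\cR$, measure the factor with the most derivatives in $H^0_\ul$, and use~\eqref{interp}. For (iii), the terms with integrable weights can be bounded one by one. The block $LH$ contains no gain term, and its coefficient is controlled by $\|\nabla_H^gN\|_{L^\infty}\lesssim\varepsilon^{1/2}\|N\|_1$.
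\end{proof}

\subsection{The singular part}

In this subsection and the next, $\sigma\ge0$ and $\lambda,\lambda'\in\{g,-\mu\}$. We shall use the identities
\begin{equation}\label{diffs}
\begin{split}
\nabla^\lambda f&=d\int_0^1e^{\lambda(1-\theta)d}(Df-\lambda f)(y+\theta d)\,d\theta,\\
\partial_s\nabla^\lambda f&=d'\big(Df(y+d)-\lambda e^{\lambda d}f(y)\big).
\end{split}
\end{equation}

\begin{lemma}\label{lemform}
Let $I$ be a unit interval and $I^*=I+[0,1]$. Let $b(y,s)$ be compactly supported in $s\le s_0$, with $|b|+|\partial_sb|\le1$. Then, for $j\in\{-1,0,1\}$,
\begin{multline*}
\Big|\int_I\int b\,w\,A(y+z_1)B(y+z_2)\,\nabla^\lambda f\,\nabla^{\lambda'}\varphi\,ds\,dy\Big|\\
\lesssim\|A\|_j\|B\|_{-j}\|f\|_{H^1(I^*)}\|\varphi\|_{H^1(I^*)} .
\end{multline*}
For $j=0$, we only need $|b|\le1$, and we may replace $\nabla^{\lambda'}\varphi$ by $d\,\varphi(y)$ and $\|\varphi\|_{H^1(I^*)}$ by $\|\varphi\|_{L^2(I^*)}$.
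\end{lemma}

\begin{proof}
For $\theta\in[0,1]$, the derivative of $z_1-\theta d$ has modulus between $\frac12$ and $\frac32$. Hence $\int_{s\le s_0}e^{\kappa s}A(x+z_1-\theta d)^2ds\lesssim\|A\|_0^2$, uniformly in $x$. The substitution $x=y+\theta d$ gives
$$
\int_I\int_{s\le s_0}e^{\kappa s}A(y+z_1)^2f(y+\theta d)^2\,ds\,dy\lesssim\|A\|_0^2\|f\|_{L^2(I^*)}^2 .
$$
The same holds for $B$ and $\varphi$. By the Cauchy--Schwarz inequality, for $\theta,\theta'\in[0,1]$,
\begin{multline}\label{fourL2}
\int_I\int_{s\le s_0}e^{\kappa s}\,|A(y+z_1)B(y+z_2)f(y+\theta d)\varphi(y+\theta'd)|\,ds\,dy\\
\lesssim\|A\|_0\|B\|_0\|f\|_{L^2(I^*)}\|\varphi\|_{L^2(I^*)}.
\end{multline}
Together with~\eqref{diffs} and $wd^2\lesssim e^{\kappa s}$, this proves the statements for $j=0$.

For $j=-1$, write $A=Z+DZ$ with $\|Z\|_0\lesssim\|A\|_{-1}$. Only $DZ$ needs attention. We have $DZ(y+z_1)=\partial_s[Z(y+z_1)]/z_1'$, and we integrate by parts in $s$. If the derivative falls on $bw/z_1'$ or on $B(y+z_2)$, we are back to the case $j=0$, with $B$ or $DB$ as second factor. If it falls on $\nabla^\lambda f$ or $\nabla^{\lambda'}\varphi$, we use~\eqref{diffs}, $d'\sim d$ and~\eqref{fourL2}. The case $j=1$ is symmetric.
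\end{proof}

It follows that
\begin{equation}\label{Lminus}
\|\cL_{A,B}f\|_{-1}\lesssim\|A\|_j\|B\|_{-j}\|f\|_1,\qquad j\in\{-1,0,1\}.
\end{equation}
We apply this to the terms of the Leibniz expansion of $D^i\cL_{A,B}f$, $i\le2$, choosing $j$ so that $B$ is always measured in $H^1_\ul$. The result is bounded by $\|B\|_1$ times $\|A\|_1\|f\|_1+\|A\|_0\|f\|_2+\|A\|_{-1}\|f\|_3$. By interpolation,
\begin{equation}\label{Lplus}
\|\cL_{A,B}f\|_1\lesssim\|B\|_1\big(\|A\|_1\|f\|_1+\|A\|_{-1}\|f\|_3\big),
\end{equation}
and the same holds with the roles of $A$ and $B$ exchanged.

The cutoff can now be removed, whatever the sign of $\sigma$. When all four functions in a block of~\eqref{blocks} are in $H^1_\ul$, and $\varphi$ is supported in a unit interval, the integral in $x$ is $O(e^{\kappa s})$. By the Leibniz rule, $\Cb_\eta(N)$ therefore has a limit $\Cb(N)$, and
\begin{equation}\label{tail}
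\|\Cb_\eta(N)-\Cb(N)\|_{m-1}\lesssim\eta^\kappa\|N\|_{m+1}^3,\qquad m\ge0 .
\end{equation}

We shall also need the pointwise form of~\eqref{defL}, namely
\begin{equation}\label{pointwise}
\cL_{A,B}f(x)=\int\xi\,w\,\big[e^{-\mu d}(a\nabla^gf)(x,s)-(a\nabla^gf)(x-d,s)\big]ds .
\end{equation}
If $A,B\ge0$, the coefficients of $f(x+d)$ and $f(x-d)$ are nonnegative. The bracket is at most
$$
Cd^2\|f\|_{W^{2,\infty}}\Big(|a(x,s)|+\int_0^1|Da(x-\theta d,s)|\,d\theta\Big).
$$
Integrating in $s$ as in the proof of Lemma~\ref{lemform}, we get
\begin{equation}\label{Lsup}
\|\cL_{A,B}f\|_{L^\infty}\le C_0\,e^{\kappa s_0}\|A\|_1\|B\|_1\|f\|_{W^{2,\infty}} .
\end{equation}
The constant $C_0$ does not change if $s_0$ is decreased.

\subsection{The energy inequality}

\begin{lemma}\label{lemenergy}
Let $A,B\ge0$, $\varrho=\langle x-x_0\rangle^{\pm2}$, $m\ge0$ and $F=D^mf$. Let $\cL$ be either $\cL_{A,B}$, with $\lambda=g$, or its adjoint, with $\lambda=-\mu$. Then
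\begin{multline*}
\langle D^m\cL f,\varrho F\rangle+\frac12\iint\xi\,w\,a\,\varrho(y+d)\,(\nabla^\lambda F)^2\,dy\,ds\\
\le C\sum\|A\|_p\|B\|_q\|f\|_{r,\varrho}\|f\|_{m,\varrho},
\end{multline*}
where the sum is over $p,q\ge1$ and $r\ge\min(1,m)$ with $p+q+r\le m+2$.
\end{lemma}

\begin{proof}
The adjoint is given by~\eqref{defL} with $g$ and $-\mu$ exchanged, so the two cases are alike. Let $\lambda'$ be the other exponent, and write $\nabla=\nabla^\lambda$ and $\widetilde\varrho=\varrho(y+d)$. We have
$$
\nabla^{\lambda'}(\varrho F)=\widetilde\varrho\,\nabla F+\big(e^{\lambda d}\widetilde\varrho-e^{\lambda'd}\varrho\big)F(y)=\widetilde\varrho\,\nabla F+b\,d\,\varrho F(y),
$$
with $b$ bounded. Therefore
$$
\langle D^m\cL f,\varrho F\rangle=-\sum_{j=0}^m\binom mj\iint\xi\,w\,D^ja\;\nabla D^{m-j}f\;\big[\widetilde\varrho\,\nabla F+b\,d\,\varrho F\big]dy\,ds .
$$
Below, Lemma~\ref{lemform} is applied on each unit interval, where $\varrho$ is comparable to a constant. The results are summed by the Cauchy--Schwarz inequality.

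\step{The term $j=0$.} Since $a\ge0$,
$$
-a\nabla F\,\big[\widetilde\varrho\,\nabla F+b\,d\,\varrho F\big]\le-\tfrac12a\widetilde\varrho\,(\nabla F)^2+Ca\,d^2\varrho F^2 .
$$
The last term contributes $O(\|A\|_1\|B\|_1\|F\|_{0,\varrho}^2)$. This settles the case $m=0$.

\step{The terms $j\ge1$ containing $b$.} Expand $D^ja$ into products $D^{j_1}A\,D^{j_2}B$ with $j_1+j_2=j$. The last statement of Lemma~\ref{lemform} gives the required bound with $p=\max(j_1,1)$, $q=\max(j_2,1)$ and $r=m-j+1$.

\step{The terms $j\ge1$ containing $\nabla F$.} Let $f_*=D^{m-1}f$, so that $\nabla F=D\nabla f_*$. For $j=1$, we use $\nabla f_*\,\nabla F=\frac12D(\nabla f_*)^2$ and integrate by parts in $y$. For $j\ge2$, we integrate by parts in $y$ directly. All the resulting terms have the form
$$
\iint\xi\,w\,\varrho_*\,D^{j'}a\;\nabla D^if\;\nabla f_*\,dy\,ds,\qquad j'\ge1,\quad i\le m-1,\quad i+j'\le m+1,
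$$
where $\varrho_*$ is $\widetilde\varrho$ or $D\widetilde\varrho$. In particular, $|\varrho_*|+|\partial_s\varrho_*|\lesssim\varrho$. Expand $D^{j'}a$. If both $A$ and $B$ are differentiated, measure both factors in $H^0_\ul$. If all the derivatives fall on one of them, measure that factor in $H^{-1}_\ul$ and the other in $H^1_\ul$. In either case, Lemma~\ref{lemform} gives the required bound with $p+q\le\max(j',2)$ and $r=i+1$, so that $p+q+r\le m+2$.
\end{proof}

\section{Local well-posedness}\label{seclwp}

We prove Theorem~\ref{thmlwp}. From now on, $\varrho=\langle x-x_0\rangle^{-2}$. Consider the approximate problem
\begin{equation}\label{approx}
\partial_tN^\eta=\Cb_\eta(N^\eta),\qquad N^\eta(0)=N_0 .
\end{equation}
It is an ordinary differential equation in $H^m_\ul$ for each $m\ge1$, and it preserves evenness. Its right-hand side is the sum of the gain terms and of $N^\eta$ times a bounded function. If this function is regarded as given and absorbed by an integrating factor, the Picard iterates are nonnegative. Hence $N^\eta\ge0$.

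\subsection{A priori estimates: Sobolev norms}

Lemma~\ref{lemR}(ii), Lemma~\ref{lemenergy} and~\eqref{interp} give, for $m\ge1$,
$$
\frac d{dt}\|N^\eta\|_{m,\varrho}^2\le C_m\|N^\eta\|_1^2\|N^\eta\|_m^2 .
$$
We integrate in time and take the supremum over $x_0$. For $m=1$, this shows that $N^\eta$ exists up to $T=cK^{-2}$, with $\|N^\eta\|_1\lesssim K$. For general $m$, Gronwall's lemma then gives
\begin{equation}\label{Hm}
\sup_{[0,T]}\|N^\eta\|_m\lesssim_m\|N_0\|_m .
\end{equation}

\subsection{A priori estimates: lower bounds}\label{seclower}

Let $\cL=\cL_{N^\eta,N^\eta}$. By~\eqref{pointwise}, $\cL$ is the sum of a positivity preserving operator and a multiplication operator, both bounded on $L^\infty$ for fixed $\eta$. It therefore obeys the comparison principle: if $\partial_tZ\ge\cL Z$ and $Z(t_0)\ge0$, then $Z(t)\ge0$ for $t\ge t_0$.

By Lemma~\ref{lemR}(iii), there is $C_1=C_1(s_0)$ such that, for any $t_0$,
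\begin{equation}\label{super}
U=e^{C_1K^2(t-t_0)}N^\eta\qquad\text{satisfies}\qquad\partial_tU\ge\cL U+G\quad\text{for }t\ge t_0 .
\end{equation}
By~\eqref{Lsup}, the function $e^{-CK^2t}\inf N_0$ is a subsolution if $C$ is large enough. Thus
\begin{equation}\label{lower}
\inf N^\eta(t)\gtrsim\inf N_0\qquad\text{on }[0,T].
\end{equation}

\subsection{Stability in $H^{-1}_\ul$}

\begin{lemma}\label{lemstab}
Let $N\ge0$ solve $\partial_tN=\Cb_\eta(N)$, and let $M\in\mathcal C^1([0,T],H^{-1}_\ul)$ solve $\partial_tM=\Cb_\eta(M)+E$. Assume that $\|N\|_1,\|M\|_1\le K'$ on $[0,T]$. Then $u=N-M$ satisfies
$$
\|u(t)\|_{-1}\le Ce^{CK'^2t}\Big(\|u(0)\|_{-1}+K'^{-2}\sup_{[0,T]}\|E\|_{-1}\Big).
$$
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{difference}
\partial_tu=\cL_{N,N}u+\cL_{u,N}M+\cL_{M,u}M+\cR(N,N,N)-\cR(M,M,M)-E .
\end{equation}
By~\eqref{Lminus} and Lemma~\ref{lemR}(i), the sum of all terms but the first has an $H^{-1}_\ul$ norm $\lesssim K'^2\|u\|_{-1}+\|E\|_{-1}$.

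Let $\mathcal H$ be the Hilbert space with norm $\|\cdot\|_{1,1/\varrho}$, and let $\mathcal H^*$ be its dual for the $L^2$ pairing. Then $\sup_{x_0}\|u\|_{\mathcal H^*}\sim\|u\|_{-1}$. Let $\varphi\in\mathcal H$ be the Riesz representative of $u$, so that $\frac12\frac d{dt}\|u\|_{\mathcal H^*}^2=\langle\partial_tu,\varphi\rangle$. The adjoint $\cL_{N,N}^*$ is bounded on $\mathcal H$ because $\eta>0$. Lemma~\ref{lemenergy}, with $m=0,1$ and the weight $1/\varrho$, gives
$$
\langle\cL_{N,N}u,\varphi\rangle=\langle u,\cL_{N,N}^*\varphi\rangle=(\varphi,\cL_{N,N}^*\varphi)_{\mathcal H}\le CK'^2\|\varphi\|_{\mathcal H}^2=CK'^2\|u\|_{\mathcal H^*}^2 .
$$
Hence
$$
\frac d{dt}\|u\|^2_{\mathcal H^*}\le CK'^2\|u\|_{-1}^2+CK'^{-2}\|E\|_{-1}^2 .
$$
We integrate, take the supremum over $x_0$, and apply Gronwall's lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thmlwp}}\leavevmode

\step{Existence.} For $\eta'<\eta$, apply Lemma~\ref{lemstab} to $N^\eta$ and $N^{\eta'}$. By~\eqref{tail}, the error $E$ is $O(\eta^\kappa K^3)$. Hence $N^\eta$ converges to some $N$ in $\mathcal C([0,T],H^{-1}_\ul)$ and, by interpolation, in $\mathcal C([0,T],L^\infty)$. The bounds~\eqref{Hm} and~\eqref{lower} pass to the limit, which gives (i).

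Each $\Cb_\eta$ is continuous on $L^\infty$. By~\eqref{tail}, $\Cb$ is therefore continuous from bounded subsets of $H^1_\ul$, with the $L^\infty$ topology, to $H^{-1}_\ul$. Consequently $\partial_tN=\Cb(N)$, and $N$ is a solution.

\step{Uniqueness and stability.} For the same reason, any solution $M$ belongs to $\mathcal C^1([0,T],H^{-1}_\ul)$ and satisfies $\partial_tM=\Cb_\eta(M)+O(\eta^\kappa)$. We apply Lemma~\ref{lemstab} to $N^\eta$ and $M$, and let $\eta\to0$. This gives uniqueness and (ii).

\step{Continuity in $H^1_\ul$.} We use the argument of Bona and Smith~\cite{BS}. Let $M_0$ be the mollification of $N_0$ at scale $\delta$ by an even nonnegative kernel. Under the assumption of (iii), as $\delta\to0$,
$$
\|M_0-N_0\|_1=o(1),\qquad\|M_0-N_0\|_{-1}=O(\delta^2),\qquad\|M_0\|_3=o(\delta^{-2}).
$$
Let $\widetilde N_0\ge0$ be another datum with $\|\widetilde N_0\|_1\le K$, and let $u=\widetilde N^\eta-M^\eta$. In~\eqref{difference}, we estimate the first term by Lemma~\ref{lemenergy}, the next two by~\eqref{Lplus}, and the rest by Lemma~\ref{lemR}(i). This gives
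$$
\frac d{dt}\|u\|_{1,\varrho}^2\le C\|u\|_1\big(K^2\|u\|_1+K\|u\|_{-1}\|M^\eta\|_3\big).
$$
We use Lemma~\ref{lemstab} and~\eqref{Hm}, apply Gronwall's lemma, and let $\eta\to0$:
$$
\sup_{[0,T]}\|\widetilde N-M\|_1\lesssim\|\widetilde N_0-M_0\|_1+K^{-1}\|\widetilde N_0-M_0\|_{-1}\|M_0\|_3 .
$$
The right-hand side tends to zero if first $\widetilde N_0\to N_0$ in $H^1_\ul$ and then $\delta\to0$. This applies in particular to $\widetilde N_0=N_0$. Since $M\in\mathcal C([0,T],H^1_\ul)$ by interpolation, both statements of (iii) follow. \qed

\section{Positivity}\label{secpos}

We prove Theorem~\ref{thmpos}. In case (i), every product in~\eqref{weak} vanishes for $N=N_0$, and uniqueness shows that the solution is stationary. This case occurs for thin shells, since any three of the $r_i$ include two whose ratio is at least $\min(e^{-s_*},r_1(s_*)/r_4(s_*))>1$.

For case (ii), we spread positivity by iterating the resonance relation, as is classical in kinetic theory; see~\cite{EV} for a wave kinetic equation. Let $S(t)=\{N(t)>0\}$, which is an open set.

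\begin{lemma}\label{lemspread}
Let $0\le t_0<t\le T$. Then $S(t_0)\subset S(t)$. Moreover, if three entries of a non-trivial resonant quartet lie in $S(t_0)$, then the fourth lies in $S(t)$.
\end{lemma}

\begin{proof}
We use~\eqref{split} and~\eqref{super} with $s_0$ replaced by a large negative number $s_1$. Let $\phi,\psi\in\mathcal C_c^2$ be nonnegative. Suppose that $N^\eta(t_0)\ge\phi$, and that $G\ge\psi$ on $[t_0,t_1]$, for all small $\eta$ and all sufficiently negative $s_1$. Put
$$
B=\|\phi\|_{W^{2,\infty}}+T\|\psi\|_{W^{2,\infty}},\qquad V=\phi+(t-t_0)\psi-B\big(e^{\delta(t-t_0)}-1\big),
$$
where $\delta=CK^2e^{\kappa s_1}$. If $C$ is large enough, \eqref{Lsup} gives $|\cL V|\le\delta Be^{\delta(t-t_0)}$, and hence $\partial_tV\le\cL V+\psi$. By comparison, $U\ge V$. Letting $\eta\to0$, we find
$$
e^{C_1(s_1)K^2(t-t_0)}N(t)\ge\phi+(t-t_0)\psi-B(e^{\delta T}-1)\qquad\text{on }[t_0,t_1].
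$$
The last term tends to zero as $s_1\to-\infty$. Thus, for $t\in(t_0,t_1]$, $N(t)$ is positive wherever $\phi+\psi>0$.

The first statement follows by taking $\psi=0$, $t_1=T$, and for $\phi$ a small bump at a point of $S(t_0)$. For the second, recall that $N$ is continuous and that $N^\eta\to N$ uniformly. The gain term of the quartets close to the given one is then bounded below near the fourth entry, for times close to $t_0$, uniformly in small $\eta$. We take $\phi=0$ and for $\psi$ a small bump at that entry, and then use the first statement.
\end{proof}

Let $\Gamma(S)$ be the union of $S$ and of the fourth entries of all non-trivial quartets with three entries in $S$. By translation invariance, $\Gamma$ maps open sets to open sets. The open set $S_*=\bigcup_j\Gamma^j(S(0))$ satisfies $\Gamma(S_*)=S_*$. By Lemma~\ref{lemspread} and induction, it is contained in $S(t)$ for every $t>0$. It remains to show that $S_*=\X$.

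In case (ii), $S_*$ contains a whole quartet, and we may assume that its parameter satisfies $s<s_*$. Let $I_i$ be the connected component of $S_*$ containing its $i$-th entry. In the half-plane $\Sigma=\R\times(-\infty,s_*)$, consider the non-empty open set
$$
\Omega=\{(x,s)\in\Sigma:\ x+\ell_i(s)\in I_i\text{ for }i=1,\dots,4\}.
$$
At a boundary point of $\Omega$ in $\Sigma$, each entry lies in the closure of the corresponding $I_i$, and at least one is an endpoint. Endpoints do not belong to $S_*$. Since $\Gamma(S_*)=S_*$, at least two entries must be endpoints. By~\eqref{monotone}, the values of two entries determine $(x,s)$. The boundary of $\Omega$ is therefore finite.

A finite set does not disconnect $\Sigma$, so $\Omega$ contains all but finitely many points of $\Sigma$. Hence each $I_i$ is a whole sheet. As $I_2$ and $I_4$ lie on different sheets, $S_*=\X$. \qed

\section{Smoothing}\label{secsmooth}

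We prove Theorem~\ref{thmsmooth}. Constants may now depend on $K$ and $\inf N_0$.

\subsection{Gain of regularity for $\sigma\ge0$}

Mollification does not increase $\|N_0\|_1$ or decrease $\inf N_0$. By Theorem~\ref{thmlwp}(ii) and weak lower semicontinuity, it suffices to prove the inequalities in (i) and (ii) when $N_0$ belongs to every $H^m_\ul$. Then $N\in\mathcal C^1([0,T],H^m_\ul)$ for all $m$, by Theorem~\ref{thmlwp}(i) and~\eqref{tail}.

Let $F=D^mN$ with $m\ge1$, and define
$$
\mathcal E=\|F\|_{0,\varrho}^2,\qquad[F]^2=\int\!\!\int_0^1\varrho(x)\frac{|F(x+h)-F(x)|^2}{h^{1+\sigma}}\,dh\,dx .
$$
We apply Lemma~\ref{lemR}(ii) and Lemma~\ref{lemenergy} to $N(t)$, and let $\eta\to0$ using~\eqref{tail}. The coefficient $a$ is bounded below by Theorem~\ref{thmlwp}(i). Moreover, $\nabla^gF=F(y+d)-F(y)+O(d)F(y)$, and the substitution $h=d(s)$ turns $w\,ds$ into a measure comparable to $h^{-1-\sigma}dh$. The values $h\ge d(s_0-1)$ contribute only $O(\mathcal E)$ to $[F]^2$. We conclude that
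\begin{equation}\label{dissip}
\frac{d\mathcal E}{dt}+c\,[F]^2\le C\|N\|_m^2 .
\end{equation}
For $m=1$, integration in time gives (ii).

\subsection{Smoothness for $\sigma>0$}

We use an interpolation argument going back to Nash~\cite{Nash}. Let $\Theta_r$ be a mollifier at scale $r\le1$, supported in $(-r,0)$. Jensen's inequality gives $\|F-\Theta_r*F\|_{0,\varrho}^2\lesssim r^\sigma[F]^2$, while $\|\Theta_r*F\|_{0,\varrho}\lesssim r^{1-m}\|N\|_1$. Hence
$$
\mathcal E\le Cr^\sigma[F]^2+Cr^{2-2m}.
$$
Let $\nu=1+2(m-1)/\sigma$ and $Y=\sup_{x_0}\mathcal E$, so that $\|N\|_m^2\lesssim Y+1$. We choose $r^\sigma=c't$, with $c'$ small. Then~\eqref{dissip} becomes
$$
\frac{d\mathcal E}{dt}+\frac\nu t\,\mathcal E\le CY+Ct^{-\nu}.
$$
Multiplying by $t^\nu$, integrating, and taking the supremum over $x_0$, we obtain
$$
t^\nu Y(t)\le C\int_0^t\tau^\nu Y(\tau)\,d\tau+Ct .
$$
Gronwall's lemma yields $Y\le Ct^{1-\nu}$, which is the bound in (i). Smoothness in time follows from the equation, since $\Cb$ is a bounded cubic map from $H^{m+2}_\ul$ to $H^m_\ul$.

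\subsection{Absence of smoothing for $\sigma\le0$}

We solve the equation backward in time. If $\sigma<0$, this is immediate: $\Cb$ is then a bounded cubic map on $H^m_\ul$ by Lemma~\ref{lemR}(ii). If $\sigma=0$, there is a logarithmic loss, and we appeal to the abstract Cauchy--Kovalevskaya theorem.

\begin{theorem}[Nishida~\cite{Nishida}]\label{thmnishida}
Let $(E_\theta)_{0<\theta\le1}$ be Banach spaces such that $E_\theta\subset E_{\theta'}$ and $\|\cdot\|_{E_{\theta'}}\le\|\cdot\|_{E_\theta}$ for $\theta'<\theta$, and let $M\in E_1$. Assume that, for all $\theta'<\theta$, $\mathcal F$ maps the unit ball of $E_\theta$ centered at $M$ to $E_{\theta'}$, with Lipschitz constant at most $C/(\theta-\theta')$. Assume also that $\|\mathcal F(M)\|_{E_\theta}\le C/(1-\theta)$. Then there is $t_*>0$ such that the problem $\dot u=\mathcal F(u)$, $u(0)=M$ has a solution which is $\mathcal C^1$ with values in $E_\theta$ for $|t|<t_*(1-\theta)$, for each $\theta<1$.
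\end{theorem}

Let $\tau_y$ denote translation by $y$, and define $E_\theta$ by the norm
$$
\|f\|_{E_\theta}=\|f\|_m+\sup_{0<|y|\le1}|y|^{-\theta}\|\tau_yf-f\|_m .
$$
Then $H^{m+1}_\ul\subset E_1$. Multiplication and $\cR$ are bounded on $H^m_\ul$ and commute with translations. They are therefore bounded on $E_\theta$, uniformly in $\theta$. Since $\min(d,|y|)^\theta\le d^{\theta-\theta'}|y|^{\theta'}$, we have
$$
\|\nabla^gf\|_{E_{\theta'}}\lesssim d^{\theta-\theta'}\|f\|_{E_\theta}.
$$
When $\sigma=0$, the weight $w$ is bounded and $\int_{s\le s_0}d^{\theta-\theta'}ds\lesssim(\theta-\theta')^{-1}$. Thus~\eqref{pointwise} gives, uniformly in $\eta$,
$$
\|\cL_{A,B}f\|_{E_{\theta'}}\lesssim(\theta-\theta')^{-1}\|A\|_{E_\theta}\|B\|_{E_\theta}\|f\|_{E_\theta}.
$$

By trilinearity, Theorem~\ref{thmnishida} applies to $\mathcal F=\Cb$. For small $t_0>0$, we obtain $u\in\mathcal C^1([-t_0,0],H^m_\ul)$ with $u(0)=M$ and $\inf u>0$. By uniqueness, $N(t)=u(t-t_0)$ is the solution with datum $N_0=u(-t_0)$. This proves (iii). \qed

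\section{Non-existence outside the range of parameters}\label{secsharp}

We prove Theorem~\ref{thmsharp}, and we no longer assume~\eqref{range} or evenness. Let $P=H$ if $\beta\ge2$ and $P=L$ if $\beta\le\alpha-1$. We keep the notations $w$, $d$, $y$, $\nabla$ of Section~\ref{secsplit}, and let $a$ be the product of the values of $N$ at the two points of the other pair. If $P=L$, the difference $\nabla$ now compares points on opposite sheets.

Let $\varphi\in\mathcal C_c^\infty((0,T)\times\X)$. The three blocks of~\eqref{blocks} other than $PP$ converge as $\eta\to0$. Indeed, two of them have integrable weights, and for the block $LH$ we have $\nabla_H^gN=O(\varepsilon^{1/2})$. Since $N$ is a solution,
\begin{equation}\label{bounded}
\iiint\chi_\eta\,w\,a\,\nabla^gN\,\nabla^{-\mu}\varphi\,ds\,dy\,dt=O(1)\qquad\text{as }\eta\to0 .
\end{equation}

Let $j\in\{0,2\}$ satisfy $j\le\sigma$. Then $\Lambda_\eta=\int\chi_\eta wd^j\,ds\to\infty$, and the probability measures $\Lambda_\eta^{-1}\chi_\eta wd^j\,ds$ escape to $s=-\infty$. The averages of $a$ against these measures are bounded above and below by positive constants. Along a subsequence, they converge weakly-$*$ to a function $A(t,y)$ with the same bounds. We divide~\eqref{bounded} by $\Lambda_\eta$ and pass to the limit.

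\step{Evenness.} Let $\beta\le\alpha-1$ and $j=0$. Write $f^\flat$ for $f$ with the two sheets exchanged. As $s\to-\infty$, we have $\nabla^gN\to N^\flat-N$ and $\nabla^{-\mu}\varphi\to\varphi^\flat-\varphi$ uniformly. Hence
$$
\iint A\,(N^\flat-N)(\varphi^\flat-\varphi)\,dy\,dt=0\qquad\text{for all }\varphi .
$$
This means that $(A+A^\flat)(N^\flat-N)=0$, which proves (i).

\step{The case $\sigma\ge2$.} Let $j=2$. If $P=L$, then $N$ and $A$ are even by (i), and we use even test functions. As $s\to-\infty$, we have $d^{-1}\nabla^gN\to(D-g)N$ in $L^2_{\mathrm{loc}}((0,T)\times\X)$, and $d^{-1}\nabla^{-\mu}\varphi\to(D+\mu)\varphi$ uniformly. Hence
$$
\iint J\,(D+\mu)\varphi\,dy\,dt=0,\qquad\text{where }J=A\,(D-g)N .
$$
For almost every $t$, $J(t)$ is therefore a multiple of $e^{\mu y}$ on each sheet. But $J(t)\in H^0_\ul$, and $\mu=\beta-\frac\alpha2\neq0$ because $\beta\ge2$ or $\beta<0$. So $J=0$, and $N(t)$ is a multiple of $e^{gy}$ on each sheet.

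Since $N$ is bounded and positive, $g=0$. Then $\beta<0$, so $N$ is even and does not depend on $x$. The first sum in~\eqref{weak} vanishes, and $N$ does not depend on $t$ either. This proves (ii). \qed

\end{document}
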